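# Cayley complexes in 3-space without an equivariance hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos proved that a planar Cayley graph has an accumulation-free embedding in ℝ² exactly when it is the 1-skeleton of a flat Cayley complex. We prove the three-dimensional version for torsion-free groups. We show that it fails with torsion, and in every higher dimension. We also determine which groups have a Cayley complex embeddable in ℝ³, answering a problem of Georgakopoulos and Hamann for finite presentations. Embeddability is decidable, and Baumslag–Solitar relations are the only obstruction to such a group being virtually a 3-manifold group.

## 1. Introduction

Throughout, K is a finite connected complex of dimension at most 2, regarded as a polyhedron, Γ = π₁K, and X is the universal cover of K. If K is the complex of a finite presentation, then X is its Cayley complex.

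Embeddings are homeomorphisms onto their images and are piecewise linear (PL) on each cell of X. An embedding is *accumulation-free*, or *proper*, if every compact set meets only finitely many cells.

### Previous results

Georgakopoulos [G] proved that a planar Cayley graph has an accumulation-free embedding in ℝ² if and only if it is the 1-skeleton of a Cayley complex that embeds in ℝ² after redundant cells are removed. The resulting planar complex is contractible. Georgakopoulos and Hamann [GH] then characterised and effectively enumerated all planar Cayley graphs. They asked which groups admit a Cayley complex embeddable in ℝ³ [GH, Problem 6.6].

In dimension three, Carmesin [C] proved that a finite simply connected 2-complex embeds in S³ if and only if it has a planar rotation system, that is, embeds in some orientable 3-manifold. Georgakopoulos and Kim [GKi] proved that the embedding is unique when all links are 3-connected.

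The strongest results I know for Cayley complexes are those of Georgakopoulos and Kontogeorgiou [GKo]. They show that Carmesin's theorem fails for infinite complexes in general. It holds for Cayley complexes whose rotation system is *Γ-invariant and has finite pre-chambers*. Using these two hypotheses, and allowing cell stabilisers, they characterise the groups acting discretely and cocompactly on simply connected 3-manifolds.

### New results

We assume neither invariance nor finiteness of pre-chambers, and nothing about links. A *null embedding* of X is a proper embedding in a connected, non-compact, orientable 3-manifold without boundary that induces zero on H₂( · ; ℤ/2).

**Theorem A.** *If Γ is torsion-free, the following are equivalent.*

1. *X has an accumulation-free embedding in ℝ³.*
2. *X is the 2-skeleton of a contractible CW complex Y to which the Γ-action extends cellularly and which embeds in ℝ³, possibly with accumulation points.*
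3. *There is such a Y with an accumulation-free embedding in ℝ³.*
4. *X has a null embedding.*

The equivalence of (1) and (2) is the theorem of [G] one dimension higher. Section 7 shows that it fails with torsion, and in ℝᵈ for every d ≥ 4.

Following Wise [Wi], call Γ *balanced* if xaᵖx⁻¹ = a^q, with a of infinite order, implies |p| = |q|.

**Theorem B.** *If X embeds in ℝ³, the following are equivalent.*

1. *Γ is balanced.*
2. *Some finite cover of K embeds in an orientable 3-manifold.*
3. *Γ is virtually the fundamental group of a compact 3-manifold.*

In particular, hyperbolic and CAT(0) groups with embeddable Cayley complexes are virtually 3-manifold groups. For certain surface amalgams, conclusion (3) is due to Hruska, Stark and Tran [HST].

Let D²(n) be the disc with one cone point of order n ≥ 1. A *handle orbifold* is a compact connected 3-manifold, possibly non-orientable, with finitely many handles D²(n) × I attached along disjoint boundary annuli. It is *good* if its cone groups inject in its fundamental group, or equivalently if its universal cover is a manifold.

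**Theorem C.**

(a) *X embeds in ℝ³ if and only if every finite subcomplex of X embeds in some orientable 3-manifold.*

(b) *There is an algorithm which, given K, decides whether X embeds in ℝ³.*

(c) *A group has a finite presentation whose Cayley complex embeds in ℝ³ if and only if it is the fundamental group of a finite graph of groups of the following kind. Every edge group is cyclic, with a chosen generator. Every vertex group is either*

- *the fundamental group of a good handle orbifold, with the incident edge generators represented by disjoint simple closed curves in the non-singular part of the boundary; or*
- *a cyclic group ⟨γ | γⁿ⟩, n ≥ 0, with the incident edge generators of the form γᵏ, where k ≠ 0 divides n.*

Theorems B and C allow torsion. All three theorems rest on the normal form of Section 3. Its local moves are modelled on Carmesin's stretching [C] and on the operations of Fulek–Tóth [FT] and Bläsius–Fink–Rutter [BFR] for testing thickenability of finite complexes.

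## 2. Tools

We use the following published results.

- **(T1)** A compact simply connected 3-manifold is S³ with finitely many open balls removed (Perelman). Compact 3-manifold groups are residually finite ([H] and geometrisation).
- **(T2)** The universal cover of a compact orientable irreducible 3-manifold either is S³ or has every compact subset contained in a 3-ball ([Wa, §8] and geometrisation).
- **(T3)** A compact orientable 3-orbifold without bad 2-suborbifolds is finitely covered by a manifold ([BLP]; see also [KL]). The suborbifolds to be excluded are spheres with one cone point, or with two cone points of different orders.
- **(T4)** Fundamental groups of orientable 3-manifolds are balanced [S].
- **(T5)** An increasing union of open 3-cells is homeomorphic to ℝ³ [Br].

We also use the elementary fact that compact boundary components of a simply connected 3-manifold are spheres.

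A *thickening* of a polyhedron is its regular neighbourhood under a proper embedding in the interior of a 3-manifold.

**(W)** Suppose two points lie on the frontier of a polyhedron in a thickening, possibly disconnected. Join each to the boundary by a collar arc, attach a 1-handle at the ends of these arcs, and contract the resulting arc. This thickens the polyhedron with the two points identified. The handle can be attached compatibly with any given orientation.

Call a 3-manifold *exhaustible* if every compact subset lies in a compact simply connected 3-submanifold.

**Lemma 1.**

(a) *A union of exhaustible manifolds, glued in the pattern of a tree along a locally finite disjoint family of boundary discs, spheres or strips ℝ × I, is exhaustible.*

(b) *The universal cover of a compact 3-manifold is exhaustible.*

(c) *If N is exhaustible, then int N embeds in S³. If N is also contractible, then int N ≅ ℝ³.*

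*Proof.* (a) It suffices to treat N₁ ∪_F N₂. Let C be compact. Put D = F if F is compact. Otherwise let D be a rectangle in F that is a neighbourhood of C ∩ F. Choose compact simply connected Bᵢ ⊂ Nᵢ containing (C ∩ Nᵢ) ∪ D. Push Bᵢ off F∖D inside a collar that misses C. Then B₁ ∪_D B₂ is simply connected and contains C.

(b) Pass to an orientable cover and cut along spheres into punctured irreducible manifolds. Their universal covers are exhaustible by (T2), since a ball containing a given compact set can be chosen with its boundary missing the punctures. Apply (a).

(c) Write int N = ⋃Nₖ, where Nₖ ⊂ int Nₖ₊₁ are punctured 3-spheres. Each Nₖ₊₁ arises by attaching punctured balls to the boundary spheres of Nₖ. So every embedding of Nₖ in S³ extends to Nₖ₊₁. The union of these extensions is an open embedding.

If N is contractible, each boundary sphere of Nₖ bounds a ball by (T1). One of these balls contains Nₖ, because int N is non-compact. Apply (T5). ∎

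## 3. A normal form

Let T_d be the cone on d points. A point of K is *regular of degree d* if it lies on the axis of a neighbourhood T_d × ℝ. The finitely many other points are *nodes*. The link L(x) is a graph, which we subdivide when convenient.

For d ≥ 3, the regular points of degree d form circles and open arcs. We call the latter *d-arcs*. Their ends correspond to the vertices of valence d in the links of nodes.

Call K *admissible* if every finite subcomplex of X embeds in an orientable 3-manifold.

### Four moves

**Split.** If a node x has disconnected link, partition the components of L(x) into two non-empty sets, and separate x into two points accordingly. The result has one or two components. Then X is a tree of copies of their universal covers, called *lobes*, joined at lifts of x.

**Stretch.** Partition the vertices of a connected link L(x) into sets A and B that induce connected subgraphs. Replace x by an edge with one page for each A–B edge of L(x). The links of its ends are L(x)/B and L(x)/A.

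**Contract.** Let e be the closure of a d-arc with distinct endpoints. Suppose that, at each endpoint, the link is loopless and every link edge is incident with the vertex representing e. Contract e to a point x. Then L(x) is bipartite, and its classes A and B are the remaining vertices of the two old links.

**Unzip.** Let u ∈ L(x) be an end of a d-arc. Suppose the edges at u are partitioned into classes of sizes k, d−k ≥ 2, which lead into two disjoint connected subgraphs of L(x)−u. Replace the arc by a bigon with the same endpoints, and attach one class of pages to each side. The new arcs have degrees k+1 and d−k+1.

Each of the last three moves comes with a collapse p: K₁ → K₂, of an edge to a point or of a bigon to an arc. It goes from the new complex to the old, except for a contraction. It is a homotopy equivalence with compact connected fibres.

**Lemma 2.** *Let p: K̂₁ → K̂₂ be the lift of such a collapse to corresponding covers. If either cover is properly embedded in the interior of a 3-manifold Q, then the other can be too, so that:*

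- *they have a common regular neighbourhood;*
- *p extends to a proper map h: Q → Q, homotopic to the identity, which maps Q∖K̂₁ homeomorphically onto Q∖K̂₂.*

*Moreover, K₁ is admissible if and only if K₂ is.*

*Proof.* We work separately near each lifted edge or bigon. Doing so at finitely many places proves the last assertion.

Suppose an edge e collapses to x. If K̂₁ is embedded, a regular neighbourhood of e is a ball whose boundary meets K̂₁ in L(x). Replace its contents by the cone on L(x).

Conversely, suppose K̂₂ is embedded, and let Δ be a ball about x. We need a circle λ ⊂ ∂Δ that separates A from B and meets L(x) once in each A–B edge and nowhere else. Given λ, span it by a disc in Δ, and cone λ ∩ L(x) from the centre of that disc. Then, in each half-ball, cone the resulting boundary graph from an interior point. This embeds K̂₁.

For a stretch, take a regular neighbourhood in ∂Δ of the subgraph induced on A. Let λ be its boundary circle facing the connected subgraph induced on B.

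For a contraction, we use this fact:

> (F) Every forest with vertex set A, drawn in the faces of the bipartite graph L(x), extends to a tree drawn in those faces.

Indeed, add a maximal such forest to L(x). Every edge of the resulting graph has an end in A. So every face is incident with a tree of the forest, and by maximality with only one. Faces sharing an edge are incident with the same tree. Since the dual graph is connected, there is only one tree. Now let λ bound a regular neighbourhood of that tree.

For an unzip, both complexes have the local form (tree) × (0,1) ⊂ D² × (0,1), in a tube tapering to the endpoints. The middle edge of the tree can always be contracted in D². The reverse operation is possible if the two classes are intervals in the cyclic order of pages. They are intervals, since otherwise L(x) ⊂ S² would contain two cycles meeting only at u and crossing there.

In each case, the union of either complex with the balls or tubes used collapses onto that complex. This gives the common regular neighbourhood. The map h contracts the edge in the ball, or in each cross-section of the tube. ∎

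Call K *normal* if it is 2-dimensional and every node link is homeomorphic to T₃, to a circle with one pendant edge, or to a 3-connected cubic graph. Call K *elementary* if it is a point, an arc or a circle.

Let a_d be the number of d-arcs. For a node x, let t(x) count the vertices of valence at least 3 in L(x), and let s(x) count its components. The *complexity* of K is

( …, a₅, a₄, Σₓ max(t(x)−1, 0), Σₓ max(s(x)−1, 0) ).

We order complexities lexicographically, with larger d taking priority. This is a well-order. Each component resulting from a split has smaller complexity.

**Lemma 3.** *If K is neither normal nor elementary, and all its node links are connected, then a sequence of stretches, contractions and unzips lowers its complexity.*

*Proof.* Suppose first that there is a d-arc α with d ≥ 4. Choose d maximal.

*Case 1: some end u ∈ L = L(x) of α is not a cut vertex.* Separate u into d leaves, obtaining a connected graph H. Take a minimal subtree of H containing these leaves.

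If it has two branch vertices, deleting an edge between them shows that we can unzip α. Otherwise it consists of d legs meeting at a vertex y. If a path in H−y joins two legs, choose it to meet no other leg. This path and those two legs, with y removed, form a connected subgraph disjoint from the other legs. Again we can unzip. Unzipping lowers a_d and creates only arcs of smaller degree.

In the remaining case, the legs lie in distinct components of H−y. By maximality of d, the vertex y has valence exactly d. Thus L consists of u, y and d branches, each attached by one edge to u and by one edge to y. Stretch off each branch. The new edges have degree 2, and x becomes regular of degree d. Two ends of d-arcs have merged, so a_d drops.

*Case 2: both ends of α are cut vertices.* At one end u, stretch off every component of L−u. The new edges have degree less than d. The endpoints of α are now distinct. The other end is still a cut vertex, since contracting a connected subgraph that avoids a cut vertex leaves it a cut vertex. Do the same there, and then contract α. This lowers a_d and creates only arcs of smaller degree.

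Now suppose all valences in node links are at most 3. If a stretch across at most two edges has trivalent vertices on both sides, it lowers Σ max(t(x)−1, 0). Suppose there is no such stretch.

A link with t = 0 would be an arc or a circle, making x regular. A link with t = 1 is T₃ or a circle with a pendant edge.

A link with t ≥ 2 has no leaf. Otherwise, let y be the trivalent vertex nearest the leaf; we could stretch off a component of L−y containing another trivalent vertex. So the link subdivides a 3-edge-connected cubic multigraph. This is not the theta graph, since x is a node, so it is 3-connected. Hence K is normal, a contradiction. ∎

### Pieces and seams

Let K be normal. Take a regular neighbourhood of the union of the nodes and the regular points of degree at least 3. The components of its frontier are the *seams*. They are two-sided circles or arcs in the surface part of K. They cut K into *pieces* of three kinds:

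- compact surfaces;
- neighbourhoods of graphs made of nodes and 3-arcs;
- *books*, meaning T_d-bundles over a circle γ, with d ≥ 3.

We call the first two kinds *rigid*. A book has a monodromy permutation π of its pages. Each k-cycle of π gives a seam homotopic to γᵏ.

The *order* of a seam is its order in Γ; arcs have order 1. Pieces and seams of X are components of preimages. Seams of finite order lift to compact seams, and the others lift to *lines*. Every seam separates X, so the pieces of X form a tree.

In a thickening of a piece, we require the seams to lie in the boundary. An orientable thickening of a cover of K is a union of thickenings of pieces. These meet along *bands*: annuli, discs or strips around the seams. Conversely, oriented thickenings of pieces can be glued along bands compatibly with their orientations, because every band has a reflection fixing its seam.

If the node links are planar, every rigid piece P has a thickening M(P), possibly non-orientable, with this property:

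> (U) Every orientable thickening of a cover P̂ of P is homeomorphic, fixing P̂, to the corresponding cover of M(P).

For a surface, take the I-bundle with orientable total space. Otherwise take the cone on (S², L(x)) for each node, and a handle (D², T₃) × I for each 3-arc. Each link embeds in S² uniquely up to homeomorphism, by Whitney's theorem in the 3-connected case and by inspection otherwise. Every homeomorphism of T₃ extends to D², uniquely up to isotopy fixing T₃. Hence the handles can be attached in exactly one way, which proves (U).

Call a normal K *unobstructed* if:

- **(O1)** its node links are planar;
- **(O2)** each loop in a rigid piece P that is trivial in Γ preserves orientation in M(P);
- **(O3)** for each book, γᵐ = 1 in Γ implies that πᵐ preserves some cyclic order of the pages.

An admissible normal K is unobstructed. For (O2) and (O3), lift the loop to a closed loop in X, and embed a large finite subcomplex containing it in an orientable 3-manifold.

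## 4. Finite covers and Theorem B

**Proposition 4.** *Let K be normal and unobstructed.*

(i) *After cutting K along its seams of infinite order, each component has a finite cover with an orientable thickening.*

(ii) *If Γ is balanced, then K itself has such a cover.*

*Proof.* Call a seam *active* if it has not been cut. In (ii), all seams are active.

*Weights.* If g ∈ Γ has finite order, let n(g) be that order.

In case (ii), call two elements of infinite order equivalent if they have conjugate non-zero powers. In each class containing a seam or the core of a book, choose an element g₀. If gᵖ is conjugate to g₀^q, put n(g) = T|p/q|. Balance makes this well defined. Choose T so that n is a multiple of D! on all seams and cores of infinite order, where D ≥ 4 bounds the numbers of pages.

The function n is invariant under conjugation and inversion. Also n(gᵏ) = n(g)/k whenever k > 0 divides n(g).

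We construct, for each piece, a finite cover with an orientable thickening in which every lift of every active seam c has degree exactly n(c).

*Books.* In case (i), a book whose core has infinite order has no active seams, and any finite cover with trivial monodromy will do. Otherwise take the cyclic cover of degree n(γ). Its monodromy preserves a cyclic order, by (O3) or by the choice of T. So it thickens to a solid torus. Each lift of c = γᵏ has degree n(γ)/gcd(k, n(γ)) = n(c).

*Rigid pieces.* Let M be M(P) if that is orientable, and its orientation cover otherwise. The active circle seams lift to disjoint simple closed curves ĉ ⊂ ∂M, each of degree δ ∈ {1,2}. By (O2) or the choice of T, δ divides n(c). Thus n(ĉ) = n(c)/δ is an integer, and it equals 1 only if ĉ is trivial in Γ.

Attach D²(n(ĉ)) × I along each ĉ, obtaining an orientable orbifold O. The map π₁M → Γ extends to the fundamental group of the non-singular part of O. It sends each meridian of a singular arc to a conjugate of the corresponding ĉ or its inverse.

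A sphere with one cone point would make such a meridian trivial in Γ, forcing its weight to be 1. A sphere with two cone points makes two meridians conjugate up to inversion, so their weights agree. Thus O has no bad 2-suborbifold.

By (T3), O has a finite manifold cover. In its restriction to M, every lift of ĉ has degree n(ĉ), as required.

*Gluing.* As in [H], take disjoint copies of these covers so that all pieces are covered with the same total degree E. Each active seam c then has E/n(c) lifts on either side, all of degree n(c). Pair them, and glue the thickenings compatibly with their orientations. ∎

**Proof of Theorem B.** For (1)⇒(2), we prove by induction on complexity that (2) holds for every admissible K with balanced group. Elementary complexes are immediate, and Proposition 4 treats normal ones. Lemmas 2 and 3 reduce the rest to the case of a split.

The components of a split are admissible, and their groups are subgroups of Γ. Take covers of equal degree, possibly disconnected, with orientable thickenings. Identify the lifts of the two new points in pairs and apply (W). A component of the result is the required cover of K.

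For (2)⇒(3), take a regular neighbourhood.

For (3)⇒(1), suppose xaᵖx⁻¹ = a^q with a of infinite order. Choose k ≥ 1 so that xᵏ and b = aᵏ lie in a finite-index subgroup that is an orientable 3-manifold group. Then xᵏ conjugates b^(pᵏ) to b^(qᵏ). By (T4), |p| = |q|. ∎

## 5. Proof of Theorem C

### Part (a)

We show that if K is admissible, then X has an exhaustible thickening. Lemma 1(c) then embeds X in S³, and hence in ℝ³. The converse is trivial.

Use induction on complexity. The elementary case is immediate. Splits are handled by (W) and Lemma 1(a), and the other moves by Lemma 2.

So let K be normal; we need only assume it unobstructed. Cut X along its lines. By van Kampen's theorem, each component is simply connected. It is therefore the universal cover of one of the complexes in Proposition 4(i), and has an exhaustible thickening by Lemma 1(b). Glue these along strips and apply Lemma 1(a).

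### Part (b)

The moves are effective. They reduce K to finitely many elementary or normal complexes, all of which are admissible if and only if K is. So assume K is normal. By the proof of (a), X embeds exactly when K is unobstructed. Run the following two procedures in parallel.

The first looks for a violation of (O1)–(O3), enumerating null-homotopies in K. It halts exactly when X does not embed.

The second looks for the following data:

- a set Σ of circle seams;
- finite covers, with orientable thickenings, of the components of K cut along Σ;
- finite quotients of the fundamental groups of these covers in which all circles over Σ are non-trivial.

If X embeds, such data exist: take Σ to be the seams of infinite order, and use Proposition 4(i) and (T1).

Conversely, suppose such data exist. A non-trivial simple closed curve in the boundary of an orientable 3-manifold has infinite order, by the loop theorem applied to its annular neighbourhood. So Σ decomposes K as a graph of spaces with injective edge groups. Then X is a tree of universal covers of the components, glued along lines. Gluing their thickenings shows that K is admissible. Thus the second procedure halts exactly when X embeds.

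### Part (c), necessity

We show by induction that the group of an admissible K has the stated form, with at least one orbifold vertex having non-empty boundary. For elementary K, use a ball or a solid torus. To undo a split, add an edge with trivial group, represented by small boundary circles. The other moves do not change Γ.

Let K be normal, and write n(c) for the order of a seam c. For a piece P, let G_P be π₁P modulo the relations c^{n(c)} = 1 for its seams of finite order. These relations hold in Γ, so each seam has the same order in G_P as in Γ. We obtain a graph of groups with cyclic edge groups. By van Kampen's theorem, its fundamental group is Γ. In particular, G_P injects in Γ.

If P is rigid, attach handles to M(P) for its circle seams c of finite order. If c is two-sided in ∂M(P), attach D²(n(c)) × I along a parallel curve. If c is one-sided, then n(c) is even by (O2); attach D²(n(c)/2) × I along the boundary of a Möbius neighbourhood of c. The resulting handle orbifold has group G_P and is good. Represent arc seams by small boundary circles.

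If P is a book whose core has infinite order, it gives a cyclic vertex with n = 0. Suppose instead that γ has finite order n. By (O3), all cycles of πⁿ have the same length r. So k/gcd(k,n) = r for every seam γᵏ, and every defining relation of G_P is γ^{nr} = 1. Since G_P injects in Γ, we get r = 1. Hence each k divides n.

### Part (c), sufficiency

For an orbifold vertex, take the 2-skeleton of a triangulation of the manifold to which the handles are attached. We may assume that it contains the marked curves. Replace each handle D²(n) × I by a disc attached with degree n. This complex has the right fundamental group. Its universal cover embeds in that of the orbifold, with n parallel discs in each lifted handle. Attach a collar annulus to each marked curve.

For a cyclic vertex, take a circle, with a disc attached with degree n if n > 0. For each incident edge, add the mapping cylinder of the degree k map. Since each k divides n, the universal cover is a book over a line, or a book over a circle with trivial monodromy and some pages capped by discs. Either has an orientable thickening.

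Glue the free ends of the annuli and mapping cylinders according to the graph. The resulting K has the prescribed group, and the vertex groups inject. So X is a tree of the universal covers just described. Gluing along bands shows that K is admissible.

Finally, triangulate K and contract a maximal tree. This gives a presentation complex. It is admissible by the first construction in Lemma 2, since a finite tree has a ball as its regular neighbourhood. Apply (a). ∎

## 6. Proof of Theorem A

The implications (3)⇒(1)⇒(4) and (3)⇒(2) are immediate.

Assume (2). A metrisable CW complex is locally compact, so Y is closed in some connected open set Q ⊂ ℝ³. The inclusion X → Q factors through the contractible space Y, which gives (4).

It remains to prove (4)⇒(3). Fix a null embedding X ⊂ Q. Since Γ is torsion-free, every non-empty compact subset of X has trivial stabiliser.

### Exposed points and fillings

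A *chamber* is a component of Q∖X. It is *bounded* if its closure is compact. A point of X is *exposed* if it lies in the closure of an unbounded chamber. A compact connected set m ⊂ X is *always exposed* if every Γ-translate of m contains an exposed point.

A *cycle* will mean a finite mod 2 two-cycle in X, identified with its support. Each cycle z bounds a unique finite 3-chain in Q. Let f_z: Q∖z → ℤ/2 be the indicator function of this chain. It is locally constant, jumps across z, has compact support, and vanishes on unbounded chambers. We will use the following observation.

> (†) On a connected non-compact 3-manifold, a compactly supported function of this kind is determined by where it jumps.

**Lemma 5.** *Let X = A ∪ B, where A and B are closed connected subpolyhedra and c = A ∩ B is compact. If c has no exposed point, then one of A, B is compact and has no exposed point.*

*Proof.* The finitely many chambers adjacent to c are bounded. Their closures form a neighbourhood of c. Its mod 2 boundary is a cycle z missing c, and f_z = 1 on c.

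Write z = z_A + z_B, with cycles z_A ⊂ A∖c and z_B ⊂ B∖c. We may assume that f_{z_A} = 1 at a point of c. Since B is connected and misses z_A, we have f_{z_A} = 1 near all of B. So B is compact and has no exposed point. ∎

A *filling* of X is a polyhedron Y ⊃ X such that:

- the Γ-action extends to a PL action on Y;
- each component of Y∖X is an open 3-manifold with compact closure;
- Y has a contractible exhaustible thickening.

A point of Y is *outer* if it has no neighbourhood homeomorphic to ℝ³. The outer points form the frontier of Y in any thickening.

**Proposition 6.** *X has a filling in which every always exposed set contains an outer point.*

This implies (3). By Lemma 1(c), Y embeds properly in ℝ³. By invariance of domain, each component U of Y∖X is a bounded component of ℝ³∖X.

Let N₀ be a regular neighbourhood of X in ℝ³. The boundary components of the compact manifold U∖int N₀ are spheres, because N₀ is simply connected. There is only one, because spheres separate ℝ³ and N₀ is connected. It bounds a ball by Alexander's theorem. As N₀ is the mapping cylinder of a map ∂N₀ → X, the set U is an open 3-cell attached to X. The group Γ permutes these cells freely, and Y is contractible. This is (3).

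The clause about outer points is what makes the induction work.

### Proof of Proposition 6

We use induction on the complexity of K, which is admissible.

**Step 0: Γ is trivial.** A regular neighbourhood N₀ of X is a punctured 3-sphere. Each of its boundary spheres bounds a compact region in Q. Since Q is non-compact, exactly one of them faces an unbounded chamber. Cap the others with balls, obtaining a ball N. Let Y be X together with the components of N∖X that contain caps. All exposed points are outer.

From now on Γ is non-trivial, so X is non-compact. If K is a circle, take Y = X.

**Step 1: stretches, unzips and contractions.** We show that the proposition passes from the new complex back to the old one. Let p: X₁ → X₂ be the lifted collapse. By Lemma 2, both complexes have null embeddings, and p maps the exposed set of X₁ onto that of X₂.

For a stretch or an unzip, we are given a filling Y₁ of X₁. Apply Lemma 2 in its thickening, and put Y₂ = h(Y₁). Intrinsically, we replace a regular neighbourhood in Y₁ of each collapsed edge by the cone on its frontier. For a bigon, we do this in each cross-section. These operations can be performed in Y₁/Γ, so Y₂ is a filling. The map h takes outer points to outer points. If m ⊂ X₂ is always exposed, so is p⁻¹(m), and hence m contains an outer point.

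For a contraction of e to x, we are given a filling Y₂ of X₂. The link of x in Y₂/Γ consists of L(x) and some faces. Choose a maximal forest on A drawn in those faces, and lift it to every lift of x. At each lift, extend it to a tree by (F). By maximality, all added edges lie outside Y₂.

Thus the part of the circle λ inside Y₂ can be chosen Γ-invariantly. This part determines how Lemma 2 modifies Y₂. So Y₁ = h⁻¹(Y₂) is a filling of X₁.

If m ⊂ X₁ is always exposed, then p(m) contains an outer point y. If y is not a lift of x, its preimage is an outer point of m. Otherwise m meets a lift of e that contains an outer point. At either end of that edge, every face of the link is incident with the vertex representing the edge. So all points of the edge are adjacent to the same complementary regions, and all are outer.

**Step 2: a node x has disconnected link.** Every lobe of a split inherits a null embedding. A point exposed in X is exposed in any lobe containing it.

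*Suppose all lifts of x are exposed.* Split x in any way. Apply induction to one lobe in each orbit, and transport the fillings by Γ. All lifts of x are outer in them. Join the fillings at these points. By (W) and Lemma 1(a), the result is a filling of X, and outer points remain outer. An always exposed set either contains a lift of x or lies in a single lobe, where it is always exposed. Either way it contains an outer point.

*Suppose some lift v of x is not exposed.* Let A be the closure of an unbounded component of X∖v, and let F be the closure of the union of the other components. By Lemma 5, F is compact and has no exposed point.

The translates of F are disjoint. Indeed, suppose gv ∈ F with g ≠ 1. Then A is connected, non-compact and misses gv, so A ⊂ gA. Hence gF ⊂ F, and the compact set F contains all gⁿv with n ≥ 0, which is impossible. Likewise v ∉ gF. So the connected set gF lies in A∖v.

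Thus K = K₁ ∨ F is a split at x. Let X₁ ⊂ X be the universal cover of K₁, and let Y₁ be the filling given by induction. The point v is exposed for F ⊂ Q, since A∖v is connected and unbounded. By Step 0, F has a filling F⁺ with v outer.

If v is outer in Y₁, attach copies of F⁺ at its translates, using (W). Otherwise choose a small 3-simplex in Y₁ that meets X₁ only in its vertex v and has disjoint translates. Since F embeds in S³, it embeds in this simplex, meeting the boundary only at v. Insert F there equivariantly. In both cases we get a filling of X in which the outer points of Y₁ remain outer.

Let m be always exposed. It lies in no translate of F, so m ∩ X₁ is non-empty and connected. If a translate gm has an exposed point in g′F, then g′v is exposed by Lemma 5, and g′v ∈ gm by connectedness. Thus m ∩ X₁ is always exposed in X₁, and it contains an outer point.

By Lemma 3, only the normal case remains.

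**Step 3: K is normal.** Cut a regular neighbourhood of X in Q along the bands. This gives a thickening N(Z) of every union Z of pieces. A cycle contains every seam it meets, and so meets no line or arc seam.

*Blocks.* Cut X along all lines and all always exposed compact seams. Call the resulting parts *blocks*. They are permuted by Γ.

A seam interior to a block has a translate with no exposed point. By Lemma 5, exactly one of its sides in X is compact. Orient the corresponding edge of the tree of pieces towards the non-compact side. Each piece has at most one outgoing edge. Along a directed path the compact sides strictly increase, and there are finitely many orbits of seams, so directed paths have bounded length. Hence each block has a unique sink.

A block therefore consists of one piece P with compact *twigs* attached along some of its seams. There are three possibilities:

- the block is compact;
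- P is a non-compact rigid piece;
- P is a non-compact book, all its seams are lines, and it is the whole block.

*Equivariant thickenings of blocks.* For blocks Z of the first two kinds, we construct thickenings M(Z) and compactly supported functions f_z^Z that jump exactly across z ∩ Z. Both will be Γ-equivariant. It suffices to treat one representative Z of each orbit, equivariantly under its stabiliser.

If Z is compact, its stabiliser is trivial. Take M(Z) = N(Z) and restrict f_z.

If P is non-compact, its stabiliser Γ_P is also that of Z. By (U), Γ_P acts on N(P). By (†),

f_{gz} ∘ g = f_z on N(P), for all g ∈ Γ_P.

Choose one twig F in each Γ_P-orbit. Keep N(F), its attachment to N(P), and the functions f_z on it. Transport these data by Γ_P. The displayed identity shows that the functions agree on the attaching bands. Each has compact support, since it vanishes on every twig that misses z and on whose band it vanishes. This defines M(Z) and f_z^Z.

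*Gluing blocks.* Let c be a compact boundary seam of Z. Every translate of c is exposed in Q, and our functions near c were copied from one such translate. So there is a component of (band)∖c on which all the f_z^Z vanish. If z misses c, then f_z^Z vanishes on the whole band. If z contains c, it equals 1 on the other component.

Glue adjacent thickenings along these bands, matching vanishing components. We can do so equivariantly, since compact seams have trivial stabilisers. The functions agree across the gluing.

Let R be a component of X cut along lines only, other than a non-compact book. It is non-compact and simply connected. We have constructed a thickening M(R), invariant under the stabiliser of R, with functions f_z^R. These have compact support, since they vanish on every block that misses z.

*Capping.* Cap all compact boundary components of M(R), which are spheres, with balls. The result M⁺(R) is the universal cover of a compact 3-manifold. It is exhaustible by Lemma 1(b).

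It is also contractible. The group H₂(M⁺(R); ℤ/2) is generated by cycles z ⊂ R. The function f_z^R is constant on each component of ∂M(R), and is zero on the non-compact ones. So it extends over the caps and defines a finite 3-chain with boundary z. Hence H₂(M⁺(R); ℤ/2) = 0. A non-compact 3-manifold has the homotopy type of a 2-complex, so its integral H₂ is free. Here it must therefore vanish, and Whitehead's theorem applies.

Let Y_R be R together with the components of M⁺(R)∖R that contain caps. If R is a non-compact book, put Y_R = R and M⁺(R) = D² × ℝ.

The group Γ acts on Y = ⋃Y_R. Glue the manifolds M⁺(R) along the strips around the lines; this gluing need not be equivariant. The result is a contractible thickening of Y, which is exhaustible by Lemma 1(a). So Y is a filling.

*Outer points.* Points on lines or in non-compact books are outer. For any other R, call a point *clear* if it is adjacent to a component of M(R)∖R on which all f_z^R vanish. A capped component with mod 2 boundary z has f_z^R = 1 on it, by (†). Hence clear points are outer. In particular, all points of always exposed seams are outer.

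Let m be always exposed. We may assume that it lies in a representative block Z of one of the first two kinds.

- If Z is compact, an exposed point of m is clear.
- If m lies in a twig, translate it into a representative twig. There its exposed points are clear.
- Otherwise m meets P. If m has an exposed point in a twig, then m meets the seam of that twig. By Lemma 5, that seam has an exposed point, and hence all its points are exposed. So m has an exposed point in P, which is clear.

This proves Proposition 6 and Theorem A. ∎

## 7. Sharpness

**Torsion cannot be allowed in Theorem A.** Take Γ = ℤ/5 ∗ ℤ with presentation ⟨a, b, t | a²b⁻¹, ba³⟩. There are no involutions, and no two 2-cells of X have the same boundary. So the simplification in [G] changes nothing.

Each coset of ℤ/5 spans five discs with a common boundary pentagon, and its stabiliser permutes the discs cyclically. These subcomplexes are joined in a tree pattern by t-edges attached at the pentagons. Hence X embeds properly in ℝ³.

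The module H₂(X; ℚ) is induced from the augmentation ideal of ℚ[ℤ/5]. It is non-zero and has zero coinvariants. If Y were as in (2), this module would be isomorphic to C₃(Y; ℚ). The stabiliser of a 3-cell would be finite, hence of odd order, and would preserve the cell's orientation. So C₃(Y; ℚ) would have non-zero coinvariants, a contradiction.

**The theorem fails in every dimension d ≥ 4.** By the classical examples of Mazur and Newman, there is a compact contractible PL d-manifold C ⊂ Sᵈ whose boundary is not simply connected. From C, Davis [D] constructs a contractible triangulated d-manifold Y with these properties:

- a torsion-free group acts freely and cocompactly on Y;
- Y is an infinite boundary connected sum of copies of C;
- Y is not simply connected at infinity.

Each new copy of C can be placed in a ball outside the previous ones, so Y embeds in ℝᵈ.

Suppose its (d−1)-skeleton Z had a proper PL embedding in ℝᵈ. For each d-simplex σ, the set Z∖∂σ is connected and unbounded. So the inside U_σ of ∂σ is a component of ℝᵈ∖Z. The sum of all the U_σ is a non-zero locally finite mod 2 d-cycle, so their closures cover ℝᵈ.

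Extend the identity of Z by maps from the closure of U_σ to σ. This gives a proper map ℝᵈ → Y. A loop far out in Y can be pushed into Z and contracted far out in ℝᵈ. It therefore contracts far out in Y, a contradiction.

**The action need not extend to a neighbourhood.** In the plane, every accumulation-free Cayley graph has an embedding whose facial walks are invariant [G]. In contrast, the Cayley complex of ⟨a, t | tat⁻¹ = a²⟩ is homeomorphic to (tree) × ℝ, and so embeds properly in ℝ³. By Theorem B, no finite cover of its presentation complex has a thickening. Thus Theorem A makes the bounded chambers invariant, but the unbounded ones cannot be made invariant in general.
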